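\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SB}{\mathrm{SBim}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bI}{\mathbf I}
\newcommand{\bn}{\mathbf n}

\title{Exponential growth of the colored $\sll_N$-homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

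\begin{document}

\begin{abstract}
We bound the dimension of the colored $\sll_N$-homology of a knot from below by the character of the color, evaluated at a diagonal matrix determined by the Khovanov homology of the knot. It follows that this homology grows exponentially with the color for every $N\geq 2$ and every framed knot other than the $0$-framed unknot. The bound applies to the cabling complexes of Khovanov and of Robert.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the size of the finite dimensional colored link homologies. We prove that they are exponentially large for every non-trivial knot, in every rank and every color.

Khovanov \cite{Kh05} categorified the colored Jones polynomial by assembling the homologies of the cables of a link into a complex; see also \cite{BW}. Robert \cite{Rob} carried this out for all simple $U_q(\sll_3)$-modules. Among his problems, he asks for an $\sll_N$-version, and for a description in terms of an action on the homology of one cable. In characteristic zero, the symmetric group acts on the homology of a cable \cite{GLW,GW}. Its multiplicity spaces $H_N(K;\lambda)$ categorify the invariants of $K$ colored by the simple modules $V_\lambda$.

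Two lower bounds for $\dim H_N(K;\lambda)$ come to mind. A deformation in the style of Lee gives $\dim V_\lambda$, which is polynomial in $\lambda$. The Euler characteristic does better for hyperbolic knots if one grants the volume conjecture, but for torus knots it is again polynomial \cite{Mor}. The homology turns out to be much larger (see theorem~\ref{thm:main}):

\vspace{0.3cm}
\emph{Let $K$ be a framed knot and define $\rho\geq 1$ by $\rho+\rho^{-1}=\dim\Kh(K;\CC)$. For every $N\geq2$ and every partition $\lambda$ with at most $N$ rows,
\[
\dim H_N(K;\lambda)\ \geq\ s_\lambda(\rho,\rho^{-1},\dots,\rho,\rho^{-1},(1))\ \geq\ \rho^{\lambda_1-\lambda_N}.
\]
The Schur function has $N$ arguments, the last one being $1$ if $N$ is odd. The first inequality is an equality for the $0$-framed unknot, and $\rho\geq2+\sqrt3$ for every non-trivial knot.}
\vspace{0.3cm}

We deduce a dichotomy (theorem~\ref{thm:dichotomy}): along any non-trivial ray of colors, the growth is polynomial for the $0$-framed unknot and at least exponential for all other framed knots. For $N=2$, each increase of the color multiplies the dimension by at least $\rho$, and the exponential growth rate exists. For $N=3$, Robert's homology in the color $V_{m,n}$ has rank at least $\rho^{m+n}$ (corollary~\ref{cor:robert}).

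Two earlier results are close to ours. The theorem of Batson and Seed \cite{BS} shows that the Khovanov homology of the $n$-cable of $K$ has dimension at least $(\dim\Kh(K))^n$. This concerns a weighted sum over many colors and gives no bound for a prescribed one. Wedrich \cite{Wed} proved exponential growth for the HOMFLY-PT homology colored by exterior powers, in the direction of a conjecture of Gukov and Sto\v si\'c \cite{GS}. There $N$ is infinite; for fixed $N$ there are only finitely many exterior powers.

Our proof uses two known deformations. One is the link splitting deformation of \cite{BS}, in the local form of Gorsky and Hogancamp \cite{GH} (see \cite{CK} for exterior colors). The other is the deformation of the potential studied by Rose and Wedrich \cite{RW}. We make both equivariant for the symmetric group. We then find the generic multiplicities by counting dimensions with exterior colors, so that the action on the generic fibers never has to be identified. The first deformation shows that the dimensions satisfy the Clebsch--Gordan rule as an inequality. For $N=2$ this convexity propagates from each color to the next. The second deformation reduces every $N$ to $N=2$.

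All homologies have complex coefficients. We prove lower bounds only, and we do not relate the growth rate to the volume.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} states the results we borrow. In section~\ref{sec:colored} we construct $H_N(L;\bl)$ in a way that can be deformed. The two inequalities are proved in section~\ref{sec:ineq}, and section~\ref{sec:growth} draws the consequences. Appendix~\ref{app} contains what we need about curved complexes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions, $e_j$ the elementary functions and $s_\lambda$ the Schur functions. For a composition $I=(i_1,\dots,i_r)$ of $n$, we put $e_I=e_{i_1}\cdots e_{i_r}$ and $S_I=S_{i_1}\times\dots\times S_{i_r}\subset S_n$. The $e_I$, with $I$ taken up to order, form a basis of $\Lambda$. The representation ring of $SL_N$ is the quotient of $\Lambda$ by $e_N=1$ and $e_j=0$ for $j>N$.

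Let $S^\lambda$ be the Specht module. We use the following form of Young's rule. If $M$ is a finite dimensional $S_n$-module, the linear form on the degree $n$ part of $\Lambda$ given by
\begin{equation}\label{eq:young}
s_\lambda\mapsto\dim\Hom_{S_n}(S^\lambda,M)\qquad\text{satisfies}\qquad e_I\mapsto\dim\Hom_{S_I}(\sgn,M).
\end{equation}
The same holds for products of symmetric groups. Boldface letters denote tuples indexed by the components of a link, as in $\bn$, $\bI$, $\bl$, $S_\bn$, $S_\bI$, $e_\bI$ and $s_{\bl}$.

\subsection{Exterior colors}\label{sec:ext}

Links are oriented and framed. If the components of $L$ are labeled by non-negative integers, $\KR_N(L)$ denotes the colored Khovanov--Rozansky homology of Wu and Yonezawa \cite{KR,Wu1,Yon}. The label $j$ stands for $\bigwedge^j\CC^N$, and components labeled $0$ are erased. We need the following standard properties.

\begin{enumerate}
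\item[(H1)] The homology vanishes if some label exceeds $N$. Its dimension is multiplicative under split union, and equals $\binom Nj$ for the unknot labeled $j$.
\item[(H2)] The homology extends to knotted webs. A trivalent vertex slides over and under other strands, and a digon with labels $i,j$ on an edge labeled $i+j$ can be removed at the cost of a quantum binomial coefficient. This remains true in the equivariant theory \cite{Wu2}.
\item[(H3)] The dimension does not change if a component labeled $N$ is erased. Nor does it change if a component labeled $N-1$ is reversed and labeled $1$.
\item[(H4)] With all labels equal to $1$, $\KR_2$ and $\KR_3$ have the same dimensions as Khovanov homology and as Khovanov's $\sll_3$-homology \cite{KR,MV}.
\end{enumerate}

For (H3), recall that the complex of a crossing involving the label $N$ has a single term, which up to shift does not depend on the sign of the crossing. The second assertion follows from (H2), since the web fusing an upward $N$-strand and a downward $1$-strand is invertible.

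Replacing the relation $x^N=0$ by $P(x)=0$, for a monic polynomial $P$ of degree $N$, gives a deformed homology $\KR_P$.

\begin{thm}[{\cite[Theorem 1.1]{RW}}]\label{thm:RW}
Let $P=\prod_{a=1}^r(x-z_a)^{N_a}$ with distinct $z_a\in\CC$, and let $L(\mathbf j)$ be a link with labels $\mathbf j$. Then
\[
\KR_P(L(\mathbf j))\simeq\bigoplus_{\mathbf j_1+\dots+\mathbf j_r=\mathbf j}\ \bigotimes_{a=1}^r\KR_{N_a}(L(\mathbf j_a)).
\]
\end{thm}

\begin{dfn}\label{dfn:d}
Let $L=K_1\cup\dots\cup K_c$ and let $\bI=(I_1,\dots,I_c)$ be a tuple of compositions. The link $L_\bI$ is obtained by replacing each $K_j$ by coherently oriented parallel copies, labeled by the parts of $I_j$. We define a linear form
\[
d_N(L;\cdot):\Lambda^{\otimes c}\to\ZZ,\qquad d_N(L;e_\bI)=\dim\KR_N(L_\bI).
\]
\end{dfn}

This is well defined, because parallel copies can be permuted by an isotopy.

\begin{lem}\label{lem:d}
In each variable, $d_N(L;\cdot)$ factors through the representation ring of $SL_N$. If $K$ is a knot and $K'$ a parallel copy of $K$, then
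\[
d_N(K;fg)=d_N(K\cup K';f\otimes g)\quad\text{and}\quad d_1(K;f)=f(1).
\]
\end{lem}

\begin{proof}
It suffices to check these statements on the $e_\bI$. The first and the last follow from (H1) and (H3). The second holds because $(K\cup K')_{(I,J)}$ is the cable of $K$ labeled by the concatenation of $I$ and $J$.
\end{proof}

\subsection{Soergel bimodules and traces}

Let $\SB_m$ be the monoidal category of graded Soergel bimodules over $R=\CC[x_1,\dots,x_m]$, with unit $\one$, and let $\boxtimes$ be the external product. We write $B_i$ for the generating bimodules. For a composition $I$, the bimodule $B_I$ is $R\otimes_{R^{S_I}}R$ with its self-dual shift.

A braid $\gamma$ has a Rouquier complex $F(\gamma)\in K^b(\SB_m)$, which is invertible. In the derived category of bimodules, $F(\gamma)$ is isomorphic up to shift to the bimodule $R_w$ twisted by the permutation $w$ of $\gamma$ \cite{Rou}.

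\begin{dfn}
A \emph{trace} on a graded $\CC$-linear monoidal category is a graded linear functor $\Phi$ to a category of graded modules, together with natural isomorphisms $\tau_{X,Y}:\Phi(X\otimes Y)\to\Phi(Y\otimes X)$ satisfying
\[
\tau_{X,\one}=\mathrm{id}\quad\text{and}\quad\tau_{X,Y\otimes Z}=\tau_{Z\otimes X,Y}\circ\tau_{X\otimes Y,Z}.
\]
A morphism of traces is a natural transformation commuting with the $\tau$'s.
\end{dfn}

A trace is the same thing as a functor on the horizontal trace of the category. For Soergel bimodules, this is the category of annular webs and foams, which has been computed by Queffelec--Rose, Gorsky--Wedrich and Gorsky--Hogancamp--Wedrich. In it, the symmetric group permutes concentric circles labeled $1$, and a circle labeled $j$ is the antisymmetric summand of $j$ such circles. We use this in the following form.

\begin{thm}[\cite{QR,GW,GHW}]\label{thm:trace}
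Let $\Phi$ be a trace on $\SB_\bn:=\SB_{n_1}\boxtimes\dots\boxtimes\SB_{n_c}$. Then $S_\bn$ acts on $\Phi(\one)$, naturally in $\Phi$. For every tuple $\bI$ of compositions of the $n_j$,
\[
\Phi(B_\bI)\simeq[\bI]!\cdot\Hom_{S_\bI}(\sgn,\Phi(\one)).
\]
Here $[\bI]!$ is the product of the quantum factorials of all the parts, so the right-hand side is a sum of $|S_\bI|$ shifted copies.
\end{thm}

Link homology itself comes from a trace \cite{QR,GW,Wu2}. Let $A$ be $\CC$ or $\CC[t]$, and let $P\in A[x]$ be monic and homogeneous of degree $N$. Closing up webs and taking state spaces gives a trace $\E_P$ on each $\SB_m$, with values in free graded $A$-modules of finite rank. It commutes with the specialization of $t$ and sends $\boxtimes$ to $\otimes_A$. The complex $\E_P(B_I\otimes F(\gamma))$ computes the homology of the closure of the corresponding knotted web. We write $\E$ for $\E_{x^N}$.

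\section{The colored $\sll_N$-homology}\label{sec:colored}

\subsection{Sliding along a cable}

A \emph{cabled braid} $\gamma$ is obtained from a braid by replacing each strand by a \emph{bundle} of parallel strands. Let $\mathcal P$ be the category generated by external products of Soergel bimodules, one for each bundle at the bottom of $\gamma$. For $Y\in\mathcal P$, let $Y^\gamma$ be obtained by permuting the factors as $\gamma$ permutes the bundles. The next lemma is known (see \cite{LMRSW}); we recall the argument.

\begin{lem}\label{lem:slide}
Let $C=F(\gamma)$. In the homotopy category, there are isomorphisms $Y\otimes C\simeq C\otimes Y^\gamma$ which are natural and monoidal in $Y\in\mathcal P$.
\end{lem}

\begin{proof}
For $Y=B_i$, some isomorphism exists by the relation $B_1\otimes F(\sigma_2\sigma_1)\simeq F(\sigma_2\sigma_1)\otimes B_2$ and its variants. Taking tensor products, sums and summands, we see that $C^{-1}\otimes Y\otimes C$ is homotopy equivalent to a Soergel bimodule for every $Y\in\mathcal P$. In the derived category, this object is identified with $R_w^{-1}\otimes Y\otimes R_w=Y^\gamma$, naturally and monoidally in $Y$. Bimodules embed fully faithfully in the derived category, so these identifications come from unique isomorphisms in the homotopy category.
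\end{proof}

\subsection{The trace associated with a link}\label{sec:Phi}

Present $L=K_1\cup\dots\cup K_c$ as the closure of a braid. After some stabilizations, its framing is the blackboard framing. Fix $\bn=(n_1,\dots,n_c)$, let $\gamma$ be the cabled braid whose bundles along $K_j$ have $n_j$ strands, and put $C=F(\gamma)$. For each $j$, choose one of the bundles of $K_j$ at the bottom of $\gamma$. This embeds $\SB_\bn$ in $\mathcal P$. For $Y\in\SB_\bn$ we set
\[
\Phi_L(Y)=H\big(\E(Y\otimes C)\big).
\]

\begin{lem}\label{lem:Phi}
The functor $\Phi_L$ is a trace on $\SB_\bn$.
\end{lem}

\begin{proof}
Let $X,Y\in\SB_\bn$, and suppose first that $Y$ lives on the chosen bundle of a single component. Lemma~\ref{lem:slide} and the trace structure of $\E$ give
\[
\E(X\otimes Y\otimes C)\simeq\E(X\otimes C\otimes Y^\gamma)\simeq\E(Y^\gamma\otimes X\otimes C).
\]
If $Y^\gamma$ is not on the chosen bundle, it commutes with $X$ and we repeat the operation. Once $Y$ has traveled along the whole component, we arrive at $\E(Y\otimes X\otimes C)$. For an external product $Y$, we move each factor in this way. This defines $\tau_{X,Y}$.

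All the moves are natural. By monoidality, moving a tensor product once through $C$ and around the closure amounts to moving its two factors in turn. Hence the two sides of the second axiom consist of the same moves, performed in different orders. The moves that have to be interchanged take place on distinct bundles. They commute by the naturality and monoidality in lemma~\ref{lem:slide}.
\end{proof}

The space $\Phi_L(\one)$ is the $\sll_N$-homology of the $\bn$-cable of $L$. By theorem~\ref{thm:trace}, it is an $S_\bn$-module.

\begin{dfn}
For partitions $\lambda^{(j)}$ of $n_j$, the \emph{colored $\sll_N$-homology} of $L$ is the bigraded space
\[
H_N(L;\bl)=\Hom_{S_\bn}\big(S^{\bl},\Phi_L(\one)\big).
\]
\end{dfn}

\begin{prop}\label{prop:dim}
We have $\dim H_N(L;\bl)=d_N(L;s_{\bl})$.
\end{prop}

\begin{proof}
The web of $B_\bI$ merges the strands of each block of $\bI$ and splits them again. Using (H2), we slide the splitting vertices all the way around $L$ and remove the resulting digons. This gives
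\begin{equation}\label{eq:fork}
\Phi_L(B_\bI)\simeq[\bI]!\cdot\KR_N(L_\bI).
\end{equation}
Comparing with theorem~\ref{thm:trace}, we get $\dim\Hom_{S_\bI}(\sgn,\Phi_L(\one))=d_N(L;e_\bI)$. We conclude with \eqref{eq:young}.
\end{proof}

\begin{rmk}
Normalize the crossings so that vertices slide without shift. The proof then applies to Poincar\'e polynomials: that of $H_N(L;\bl)$ is obtained from those of the $\KR_N(L_\bI)$ by the Jacobi--Trudi formula. So $H_N(L;\bl)$ is an invariant of the framed link. Its Euler characteristic is the Reshetikhin--Turaev invariant with colors $V_{\bl}$, up to a monomial.
\end{rmk}

\section{Two inequalities}\label{sec:ineq}

\subsection{Semicontinuity}

\begin{dfn}
A \emph{deformation} of $\Phi_L$ is a trace $\Psi$ on $\SB_\bn$, with values in finitely generated graded $\CC[t]$-modules, together with a morphism of traces $\Psi\to\Phi_L$ inducing an injection $\Psi(\one)/t\Psi(\one)\to\Phi_L(\one)$.
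\end{dfn}

\begin{lem}\label{lem:semi}
Let $\Psi$ be a deformation of $\Phi_L$. Let $\delta$ be a linear form on $\Lambda^{\otimes c}$ such that $\rk_{\CC[t]}\Psi(B_\bI)=|S_\bI|\,\delta(e_\bI)$ for all tuples $\bI$ of compositions of the $n_j$. Then $d_N(L;s_{\bl})\geq\delta(s_{\bl})$ for all tuples $\bl$ of partitions of the $n_j$.
\end{lem}

\begin{proof}
By theorem~\ref{thm:trace}, the group $S_\bn$ acts on $\Psi(\one)$, the map to $\Phi_L(\one)$ is equivariant, and $\Hom_{S_\bI}(\sgn,\Psi(\one))$ has rank $\delta(e_\bI)$. Applying \eqref{eq:young} over $\CC(t)$, we find that $M=\Hom_{S_\bn}(S^{\bl},\Psi(\one))$ has rank $\delta(s_{\bl})$. Taking multiplicity spaces is exact, so $M/tM$ injects in $H_N(L;\bl)$. Finally $\rk M\leq\dim M/tM$.
\end{proof}

Both our deformations are of the form $\Psi(Y)=H(\mathcal X(Y))$, where $\mathcal X(Y)$ is a differential $\CC[t]$-module, free of finite rank, with $\mathcal X(Y)/t=\E(Y\otimes C)$. The required injection then comes from the long exact sequence of the multiplication by $t$.

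\subsection{Splitting}

\begin{thm}\label{thm:split}
Let $L=L'\cup L''$ be a partition of the components of a link, and let $\bl=(\bl',\bl'')$. Then
\[
\dim H_N(L;\bl)\geq\dim H_N(L';\bl')\cdot\dim H_N(L'';\bl'').
\]
\end{thm}

\begin{proof}
We mark the strands of $\gamma$ lying along $L'$, and let $C^t=F^t(\gamma)$ be the curved Rouquier complex of appendix~\ref{app}. The marked positions are the same at the two ends of $\gamma$. By the naturality of $\tau$, the left and right actions of $R$ agree after applying $\E$. So the curvature disappears, and $\E(Y\otimes C^t)$ is a complex for every $Y\in\SB_\bn$. Put
\[
\Psi(Y)=H\big(\E(Y\otimes C^t)\big).
\]
By proposition~\ref{prop:curvedslide}, the isomorphisms of lemma~\ref{lem:slide} lift to $C^t$, and the lifts are natural and monoidal. The proof of lemma~\ref{lem:Phi} thus applies to $\Psi$, which is therefore a deformation of $\Phi_L$.

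We now compute the rank of $\Psi(B_\bI)$, where $\bI=(\bI',\bI'')$. By lemma~\ref{lem:change}, this rank is not affected by changing a crossing between a marked and an unmarked strand. We may thus assume that marked strands always pass over unmarked ones. Then
\[
\gamma=g\,(\gamma'\boxtimes\gamma'')\,g^{-1},
\]
where $\gamma'$ and $\gamma''$ are the cabled braids of $L'$ and $L''$, and the cabled braid $g$ moves the marked bundles to the left, over the others. Let $G=F^t(g)$. Proposition~\ref{prop:curvedslide}, applied to $g$, gives
\[
B_\bI\otimes F^t(\gamma)\simeq G\otimes\Big(\big(B_{\bI'}\otimes F(\gamma')\big)\boxtimes\big(B_{\bI''}\otimes F(\gamma'')\big)\Big)[t]\otimes G^{-1}.
\]
The differential of the middle factor does not involve $t$, since none of its crossings mixes marked and unmarked strands. Applying $\tau$ term by term, with the Koszul sign, we cancel $G$ against $G^{-1}$ under $\E$. Hence, by \eqref{eq:fork},
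\[
\rk\Psi(B_\bI)=\dim\Phi_{L'}(B_{\bI'})\cdot\dim\Phi_{L''}(B_{\bI''})=|S_\bI|\,d_N(L';e_{\bI'})\,d_N(L'';e_{\bI''}).
\]
Lemma~\ref{lem:semi} with $\delta=d_N(L';\cdot)\otimes d_N(L'';\cdot)$ concludes the proof.
\end{proof}

\begin{cor}\label{cor:super}
For a framed knot $K$, we have $d_N(K;s_\lambda s_\mu)\geq d_N(K;s_\lambda)\,d_N(K;s_\mu)$.
\end{cor}

\begin{proof}
Apply theorem~\ref{thm:split} to $K\cup K'$ and use lemma~\ref{lem:d}. Both components are isotopic to $K$ as framed knots.
\end{proof}

\subsection{Branching}

Let $\Delta:\Lambda\to\Lambda^{\otimes r}$ be the iterated coproduct. It is a ring homomorphism, with $\Delta e_j=\sum_{j_1+\dots+j_r=j}e_{j_1}\otimes\dots\otimes e_{j_r}$. On Schur functions,
\[
\Delta s_\lambda=\sum c^\lambda_{\mu_1,\dots,\mu_r}\,s_{\mu_1}\otimes\dots\otimes s_{\mu_r},
\]
where the coefficients are the Littlewood--Richardson numbers.

\begin{thm}\label{thm:branch}
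Let $K$ be a framed knot and $N=N_1+\dots+N_r$. Then
\[
\dim H_N(K;\lambda)\geq\sum_{\mu_1,\dots,\mu_r}c^\lambda_{\mu_1,\dots,\mu_r}\prod_{a=1}^r\dim H_{N_a}(K;\mu_a).
\]
\end{thm}

\begin{proof}
Choose distinct $z_a\in\CC$ and let $P=\prod_a(x-z_at)^{N_a}$. The functor $\Psi(Y)=H(\E_P(Y\otimes C))$ is a trace by the proof of lemma~\ref{lem:Phi}, and it is a deformation of $\Phi_K$. The complex $\E_P(B_I\otimes C)$ consists of graded free modules, so the rank of its homology is the dimension of its homology at $t=1$. By the argument which gave \eqref{eq:fork}, this dimension is $|S_I|\dim\KR_{P|_{t=1}}(K_I)$. Theorem~\ref{thm:RW} says that
\[
\dim\KR_{P|_{t=1}}(K_I)=\delta(e_I),\quad\text{where}\quad\delta=\big(d_{N_1}(K;\cdot)\otimes\dots\otimes d_{N_r}(K;\cdot)\big)\circ\Delta.
\]
We conclude with lemma~\ref{lem:semi} and proposition~\ref{prop:dim}.
\end{proof}

\section{Exponential growth}\label{sec:growth}

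\subsection{The case $N=2$}

\begin{notation}
For a framed knot $K$, we put $k=\dim\Kh(K;\CC)$ and $r_n=\dim H_2(K;(n))$. Lee's theorem \cite{Lee} gives $k\geq2$. We let $\rho=\rho(K)\geq1$ be the solution of $\rho+\rho^{-1}=k$, and we put
\[
u_n=s_{(n)}(\rho,\rho^{-1})=\rho^n+\rho^{n-2}+\dots+\rho^{-n}.
\]
\end{notation}

By lemma~\ref{lem:d} and (H4), we have $r_0=1$, $r_1=k$ and $\dim H_2(K;(a,b))=r_{a-b}$. The homology $H_2(K;\mu)$ vanishes if $\mu$ has more than two rows.

\begin{lem}\label{lem:k4}
If $K$ is not the unknot, then $k\geq4$ and $\rho\geq2+\sqrt3$.
\end{lem}

\begin{proof}
Kronheimer and Mrowka \cite{KM} proved that the reduced Khovanov homology of $K$ has rank greater than $1$. The Khovanov complex consists of free modules over $D=\CC[x]/(x^2)$. Up to homotopy, it is therefore a direct sum of strings $D\xrightarrow{x}\cdots\xrightarrow{x}D$. Their total length is the dimension of the reduced homology.

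Each string has two-dimensional homology, with one generator at each end. So $k$ is even, and $k=2$ would mean that there is a single string. Lee's homology is two-dimensional in homological degree $0$, so both ends would lie in degree $0$. The string would then have length $1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:sl2}
For every framed knot, the sequence $r_n/u_n$ is non-decreasing. In particular $r_n\geq u_n$ and $r_{n+1}\geq\rho\,r_n$. If $K$ is not the unknot, the limit of $r_n^{1/n}$ exists in $[\rho,\infty]$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:super} and the Clebsch--Gordan rule give
\begin{equation}\label{eq:CG}
r_a\,r_b\leq r_{a+b}+r_{a+b-2}+\dots+r_{|a-b|}.
\end{equation}
Thus $r_{n+1}\geq kr_n-r_{n-1}$ for $n\geq1$, whereas $u_{n+1}=ku_n-u_{n-1}$. Put $w_n=r_{n+1}u_n-r_nu_{n+1}$. Then $w_0=0$ and
\[
w_n\geq(kr_n-r_{n-1})u_n-r_n(ku_n-u_{n-1})=w_{n-1}.
\]
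So $w_n\geq0$ for all $n$, which is the first claim. The two inequalities follow from $r_0=u_0$ and $u_{n+1}\geq\rho u_n$.

If $\rho>1$, put $c=1-\rho^{-2}$. The right-hand side of \eqref{eq:CG} is at most $r_{a+b}/c$. The sequence $cr_n$ is thus supermultiplicative, and Fekete's lemma applies.
\end{proof}

\begin{exa}
For the trefoil $k=4$, so in any framing the dimensions $r_n$ are at least $1,4,15,56,209,\dots$. By Morton's formula \cite{Mor}, the sum of the absolute values of the coefficients of its colored Jones polynomial is bounded by a polynomial in $n$. All but an exponentially small fraction of the homology cancels in the Euler characteristic.
\end{exa}

\begin{rmk}
The $u_n$ are the dimensions of the simple representations of the free orthogonal quantum group $O_k^+$ \cite{Ban}. The passage from $k=2$ to $k>2$ is the one from the amenable to the non-amenable case.
\end{rmk}

\subsection{All ranks and all colors}

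Let $h=\lfloor N/2\rfloor$. We denote by $g_K\in SL_N$ the diagonal matrix having $h$ entries $\rho(K)$, $h$ entries $\rho(K)^{-1}$, and one entry $1$ if $N$ is odd.

\begin{thm}\label{thm:main}
Let $N\geq2$, let $K$ be a framed knot and let $\lambda$ be a partition with at most $N$ rows. Then
\[
\dim H_N(K;\lambda)\ \geq\ s_\lambda(g_K)\ \geq\ \rho(K)^{\sum_{i=1}^h(\lambda_i-\lambda_{N+1-i})}.
\]
The first inequality is an equality for the $0$-framed unknot. For a framed link $L=K_1\cup\dots\cup K_c$,
\[
\dim H_N(L;\bl)\geq\prod_{j=1}^cs_{\lambda^{(j)}}(g_{K_j}).
\]
\end{thm}

\begin{proof}
We apply theorem~\ref{thm:branch} with $h$ blocks of size $2$, and one block of size $1$ if $N$ is odd. For every partition $\mu$, theorem~\ref{thm:sl2} and lemma~\ref{lem:d} give
\[
\dim H_2(K;\mu)\geq s_\mu(\rho,\rho^{-1})\geq0\quad\text{and}\quad\dim H_1(K;\mu)=s_\mu(1).
\]
The Littlewood--Richardson numbers are non-negative. So $\dim H_N(K;\lambda)$ is at least the value of $\Delta s_\lambda$ on these blocks, which is $s_\lambda(g_K)$. This is a sum of positive terms indexed by the weights of $V_\lambda$, and the power of $\rho$ in the statement is the term of an extremal weight.

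The cables of the $0$-framed unknot $U$ are unlinks. By (H1), $d_N(U;f)=f(1,\dots,1)$, while $g_U$ is the identity. The statement for links follows from theorem~\ref{thm:split}.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $N\geq2$, and let $\lambda$ be a partition with at most $N$ rows such that $V_\lambda$ is a non-trivial $\sll_N$-module. For a framed knot $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is the $0$-framed unknot;
\item $\dim H_N(K;n\lambda)=\dim V_{n\lambda}$ for all $n$;
\item $\liminf_{n}\big(\dim H_N(K;n\lambda)\big)^{1/n}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have just seen that (1) implies (2), and (2) implies (3) by Weyl's dimension formula. Since $\lambda_1>\lambda_N$, theorem~\ref{thm:main} and lemma~\ref{lem:k4} show that (3) fails for non-trivial knots.

There remains the unknot with framing $f\neq0$. We claim that $r_a>a+1$ for some $a$. Its $2$-cable is $T(2,2f)$, whose Khovanov homology has dimension $2|f|+2$ \cite{Kh00}. So $r_2=2|f|+1$, which is enough when $|f|\geq2$. When $|f|=1$, its $3$-cable is $T(3,3)$ or its mirror, whose Khovanov homology has dimension $10$ \cite{Tur}. So $r_3=10-2r_1=6$, and the claim holds.

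The sequence $r_n$ is non-decreasing, so \eqref{eq:CG} gives $r_ar_n\leq(a+1)r_{n+a}$. Hence $r_n$ grows at least exponentially. Finally, the restriction of $V_{n\lambda}$ to $GL_2\times GL_1^{N-2}$ has a summand whose $GL_2$-part has highest weight $(n\lambda_1,n\lambda_N)$. By theorem~\ref{thm:branch}, $\dim H_N(K;n\lambda)\geq r_{n(\lambda_1-\lambda_N)}$, and (3) fails.
\end{proof}

\subsection{The complexes of Khovanov and Robert}

Let $D$ be a diagram of a framed knot $K$. The terms of Robert's complex $\mathcal C_\bullet(D,V_{m,n})$ are sums of $\sll_3$-complexes of cables $D_P$ \cite[Section 4]{Rob}. Taking their homologies with complex coefficients gives a finite complex of vector spaces. We denote the homology of this complex by $\mathcal H(K;V_{m,n})$.

\begin{cor}\label{cor:robert}
For all $m,n\geq0$,
\[
\dim\mathcal H(K;V_{m,n})\geq s_{(m+n,n)}(\rho,1,\rho^{-1})\geq\rho^{m+n}.
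\]
Likewise, Khovanov's complex \cite{Kh05} for the $(n+1)$-dimensional module has homology of dimension at least $u_n$.
\end{cor}

\begin{proof}
If $D_P$ has $a$ strands oriented like $D$ and $b$ reversed strands, its $\sll_3$-homology has dimension $d_3(K;e_1^ae_2^b)$, by (H3) and (H4). The corresponding modules $V_+^{\otimes a}\otimes V_-^{\otimes b}$ are the terms of a resolution of $V_{m,n}$ \cite[Section 3]{Rob}. So, by lemma~\ref{lem:d}, the alternating sum of the dimensions of the terms of the complex is $d_3(K;s_{(m+n,n)})$. The dimension of the homology of a finite complex is at least this alternating sum, and we apply theorem~\ref{thm:main}. In Khovanov's case, the alternating sum is $r_n$.
\end{proof}

This argument does not depend on the differentials, and in particular not on the signs chosen in their definition.

\subsection{Problems}

We end with some questions that our method leaves open.
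\begin{enumerate}
\item Compute $\lim r_n^{1/n}$ for the trefoil. Does it depend on the framing?
\item Extend theorem~\ref{thm:dichotomy} to links whose components are all $0$-framed unknots.
\item Robert expresses $V_{m,n}$ as a polynomial in $V_+$ and $V_-$. Is $\dim H_3(K;(m+n,n))$ at least the value of this polynomial at $V_+=V_-=\dim\KR_3(K)$? This would be the exact analogue of $r_n\geq u_n$.
\item Find the analogue of theorem~\ref{thm:main} for tilting modules in positive characteristic.
\end{enumerate}

\appendix

\section{Curved complexes}\label{app}

We recall a specialization of the $y$-ified Rouquier complexes of \cite{GH}, in which each variable $y_i$ is set to $0$ or to $t$. Here $t$ has homological degree $2$ and quantum degree $-2$. We write $x_i$ and $x_i'$ for the left and right actions on a bimodule.

\begin{dfn}
Let $a,b\subset\{1,\dots,m\}$. An \emph{$(a,b)$-complex} $X$ is a bounded complex $(X_0,d)$ over $\SB_m$, together with a $\CC[t]$-linear bimodule endomorphism $D=d+th_1+t^2h_2+\cdots$ of $X_0[t]$, of homological degree $1$, such that
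\[
D^2=t\Big(\sum_{i\in a}x_i-\sum_{i\in b}x_i'\Big).
\]
\end{dfn}

The $\CC[t]$-linear bimodule maps between two $(a,b)$-complexes form an honest complex. Morphisms are the classes in its degree $0$ cohomology. The tensor product over $R[t]$ of an $(a,b)$-complex and a $(b,c)$-complex is an $(a,c)$-complex.

Let $\gamma$ be a braid with some marked strands, which occupy the positions $a$ at the bottom and $b$ at the top. The $(a,b)$-complex $F^t(\gamma)$ is the tensor product of the following complexes, one for each crossing. Let $p:B_i\to R$ be the multiplication, and let $v:R\to B_i$ send $1$ to $x_i\otimes1-1\otimes x_{i+1}$. Both composites of $p$ and $v$ are equal to $x_i-x_{i+1}'$.
\begin{itemize}
\item If the two strands are both marked or both unmarked, the Rouquier complex is left unchanged.
\item Otherwise we take $B_i\oplus R$, with $D=p+\epsilon tv$ for a positive crossing and $D=v+\epsilon tp$ for a negative one. Here $\epsilon=1$ if the marked strand goes from $i$ to $i+1$, and $\epsilon=-1$ if it goes from $i+1$ to $i$.
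\end{itemize}
Up to homotopy equivalence, $F^t(\gamma)$ depends only on the marked braid \cite{GH}.

\begin{lem}[\cite{GH}]\label{lem:change}
After inverting $t$, and up to a shift, $F^t(\gamma)$ is unaffected by changing a crossing between a marked and an unmarked strand.
\end{lem}

\begin{proof}
The map which is the identity on $B_i$ and $\epsilon t$ on $R$ intertwines $p+\epsilon tv$ and $v+\epsilon tp$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $X$ and $X'$ be $(a,b)$-complexes. Suppose that $\Hom_{K^b}(X_0,X_0'[j])=0$ for all $j<0$, in all quantum degrees. Then reduction modulo $t$ is a bijection from the morphisms $X\to X'$ to the morphisms $X_0\to X_0'$ of the homotopy category.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the complex of maps from $X$ to $X'$. The quotient $t^i\mathcal M/t^{i+1}\mathcal M$ is the complex of maps from $X_0$ to $X_0'$ shifted by $2i$, so it has no cohomology in degrees less than $2i$. Since $X_0$ and $X_0'$ are bounded, the $t$-adic filtration is finite in each degree. Hence $t\mathcal M$ has no cohomology in degrees $0$ and $1$, and $H^0(\mathcal M)\to H^0(\mathcal M/t\mathcal M)$ is bijective.
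\end{proof}

Suppose now that $\gamma$ is a cabled braid, and that each bundle is entirely marked or entirely unmarked. The sum of the variables of a bundle acts in the same way on both sides of any $Y\in\mathcal P$. So $Y$, with $D=0$, is an $(a,a)$-complex, and $Y^\gamma$ is a $(b,b)$-complex.

\begin{prop}\label{prop:curvedslide}
The isomorphisms of lemma~\ref{lem:slide} lift uniquely to isomorphisms $Y\otimes F^t(\gamma)\simeq F^t(\gamma)\otimes Y^\gamma$. The lifts are natural and monoidal in $Y$.
\end{prop}

\begin{proof}
Consider the $(a,b)$-complexes $Y\otimes F^t(\gamma)\otimes Z^\gamma$ with $Y,Z\in\mathcal P$. By lemma~\ref{lem:slide}, the reduction of such a complex modulo $t$ is equivalent to $Y\otimes Z\otimes F(\gamma)$. As $F(\gamma)$ is invertible, the morphisms between two such reductions are morphisms between bimodules, and they vanish in non-zero homological degrees.

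By lemma~\ref{lem:lift}, reduction modulo $t$ is therefore fully faithful on these complexes. Isomorphisms lift uniquely to isomorphisms, and every diagram which commutes modulo $t$ commutes. This applies to the diagrams expressing naturality and monoidality.
\end{proof}

\end{document}
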